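\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Finite models for Legendrian lifts of exact Lagrangians in subcritical boundaries and Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand*{\thethmintro}{\Alph{thmintro}}
\newtheorem{corointro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmksintro}{Remarks}

\newcommand\F{\mathbf{F}}
\newcommand\C{\mathbf{C}}
\newcommand\mcA{\mathcal{A}}
\newcommand\mcB{\mathcal{B}}
\newcommand\mcC{\mathcal{C}}
\newcommand\mcD{\mathcal{D}}
\newcommand\mcR{\mathcal{R}}
\newcommand\mcS{\mathcal{S}}
\newcommand\mcW{\mathcal{W}}
\newcommand\Perf{\operatorname{Perf}}
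\newcommand\Tw{\operatorname{Tw}}
\newcommand\tot{\operatorname{tot}}

\begin{document}

\maketitle

\begin{abstract}
We compute the Chekanov--Eliashberg category, in its partially wrapped version, of Legendrian lifts of closed exact Lagrangians to the pages of a subcritical boundary $\partial(P\times\C)$, and more generally to a page in the boundary of a Lefschetz fibration. The answer is an explicit semi-free DG-category with finitely many generators, which is the universal solution to making a twisted complex of these Lagrangians acyclic. In particular, the wrapped Fukaya category of a Lefschetz fibration with $m$ critical points has a finite presentation that uses only the operations $\mu^d$, $d\leq 2m-1$, between the vanishing cycles.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By the surgery formula of Bourgeois, Ekholm and Eliashberg \cite{BEE12}, the Floer theory of a Weinstein manifold is governed by the Chekanov--Eliashberg DG-category of a Legendrian link in the boundary of a subcritical manifold $P\times\C$. Such a link has infinitely many Reeb chords. Its DG-category was described from handle diagrams by Ekholm and Ng \cite{EN15} in dimension three, and by Karlsson \cite{Ka20} in higher dimensions.

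Petr \cite{Pe22} proposed to approach subcritically fillable and Boothby--Wang manifolds through the circular contactization $S^1\times P$, which both of them compactify. He expressed the DG-category of Legendrian lifts of exact Lagrangians in $S^1\times P$ in terms of the Fukaya category of $P$. In this paper we treat the compactifications: first $\partial(P\times\C)$, then the boundary of any Lefschetz fibration with Weinstein fiber. The second class contains the Boothby--Wang manifolds that bound complements of hyperplane sections. After compactification, Petr's algebra acquires a constant term, and \emph{all generators that wind more than once around the circle can be discarded}.

The proof has two ingredients.
\begin{enumerate}
\item The gluing and stop removal theorems of Ganatra, Pardon and Shende \cite{GPS24} present the invariant as a quotient of the derived category of the directed Fukaya category.
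\item An algebraic result computes this quotient. It rests on the fact that a null-homotopy of the identity of an object is unique up to contractible choice as soon as it exists.
\end{enumerate}
Throughout, the coefficient field is $\F=\mathbf{Z}/2\mathbf{Z}$, everything is $\mathbf{Z}$-graded, and morphisms are composed from left to right.

\paragraph{Algebra.}

Let $\mcB$ be a minimal, strictly unital $A_\infty$-category with nonzero objects $L_1,\dots,L_N$ and finite-dimensional morphism spaces. Let $\mcA\subset\mcB$ be its directed subcategory. Choose homogeneous bases of the morphism spaces that contain the units $e_i$.

For $0\leq s\leq\infty$, let $\mcR_s$ be the category with objects $1,\dots,N$ which is freely generated by the following arrows. For every basis element $x\in\mcB(L_i,L_j)$ and every integer $0\leq k\leq s$ there is an arrow
\[x^{(k)}:j\to i\quad\text{of degree } 1-2k-|x|,\]
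where $k=0$ is allowed only if $i<j$. We call $k$ the \emph{weight}. The differential is
\begin{equation}\label{eq differential}
\partial x^{(k)}=c(x,k)+\sum_{d\geq2}\ \sum_{k_1+\dots+k_d=k}\ \sum_{y_1,\dots,y_d}\big\langle\mu^d(y_1,\dots,y_d),x\big\rangle\; y_d^{(k_d)}\cdots y_1^{(k_1)} .
\end{equation}
Here $c(e_i,1)$ is the identity of $i$, all other $c(x,k)$ vanish, and only existing generators occur in the sum. The DG-category $\mcR_1$ has finitely many generators and involves only the operations $\mu^d$ with $d\leq2N-1$. In section \ref{section algebra} we prove the following.

\begin{thmintro}\label{thm algebra}
Let $\mcW$ be a minimal, strictly unital $A_\infty$-category containing $\mcB$ as a full subcategory, such that $\mcW(L_i,K)$ is finite-dimensional for all $i$ and $K$. Consider the quotient of $\Perf\mcA$ by the modules $\mcW(-,K)_{|\mcA}$, $K\in\mcW$. For every $1\leq s\leq\infty$, its full subcategory on the $N$ simple $\mcA$-modules is quasi-equivalent to $\mcR_s$. Moreover, the inclusion $\mcR_1\to\mcR_\infty$ is a quasi-isomorphism.
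\end{thmintro}

\paragraph{Chekanov--Eliashberg categories.}

In section \ref{section CE} we define the category $CE(\mathbf{\Lambda})$ of a Legendrian link in the boundary of a Weinstein manifold by means of linking discs, following \cite{EL23,AE22}. We also state the results that we use about partially wrapped Fukaya categories.

\paragraph{Legendrian lifts in a subcritical boundary.}

Let $P$ be a Weinstein manifold of dimension $2n\geq2$ with $2c_1(P)=0$, and let $\mathbf{L}=(L_1,\dots,L_N)$ be closed, connected, graded exact Lagrangians in $P$. Lift them to Legendrians $\mathbf{\Lambda}=(\Lambda_1,\dots,\Lambda_N)$ near $N$ pages of $\partial(P\times\C)$, numbered clockwise. We write $\mcR_s(\mathbf{L})$ for the DG-category above, where $\mcB$ is a minimal model of the Fukaya category of $\mathbf{L}$. Section \ref{section subcritical} contains the main result.

\begin{thmintro}\label{thm subcritical}
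There are quasi-equivalences
\[CE(\mathbf{\Lambda})\simeq\mcR_1(\mathbf{L})\simeq\mcR_\infty(\mathbf{L}).\]
The finite-dimensional representations $CE(\mathbf{\Lambda})\to\Perf\F$ form a category anti-equivalent to the kernel of $\Tw\mcA\to\Tw\mcB$.
\end{thmintro}

\begin{corointro}\label{coro two}
Let $N=2$. If $L_2$ is not isomorphic to a shift of $L_1$ in the Fukaya category, then $CE(\mathbf{\Lambda})$ is acyclic. Otherwise its two objects are isomorphic up to shift, and their endomorphism algebra is $C_{-*}(\Omega\Sigma L_1)$, the chains on the loop space of the suspension of $L_1$.
\end{corointro}

\paragraph{Lefschetz fibrations.}

Let $X$ be the total space of a Lefschetz fibration with fiber $P$, graded vanishing cycles $\mathbf{V}=(V_1,\dots,V_m)$ and monodromy $\phi=\tau_{V_1}\circ\dots\circ\tau_{V_m}$. By \cite{GP17}, every Weinstein manifold of dimension at least four with $2c_1=0$ is of this form up to deformation. Let $L\subset P$ be a closed, connected, graded exact Lagrangian, and let $\Lambda\subset\partial X$ be its lift to a page following those of the vanishing cycles. In section \ref{section Lefschetz} we prove the following.

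\begin{thmintro}\label{thm Lefschetz}
\begin{enumerate}
\item The wrapped Fukaya category $\mcW(X)$ is Morita equivalent to $\mcR_1(\mathbf{V})$, which has $2m+3\sum_{i<j}\dim HF^*(V_i,V_j)$ generators.
\item $CE(\Lambda)$ is the endomorphism algebra of the last object of $\mcR_1(V_1,\dots,V_m,L)$.
\item $CE(\Lambda)$ also has a semi-free model with one generator of weight $k$ and degree $1-2k-|x|$ for every $k\geq1$ and every element $x$ of a basis of $HF^*(L,\phi^kL)$. The differential of a generator involves only generators of smaller weight.
\end{enumerate}
\end{thmintro}

For example, let $X$ be the complement of a smooth hyperplane section $H$ in a projective manifold, with $2c_1(X)=0$. Then $\partial X$ is the Boothby--Wang manifold of $H$. A Lefschetz pencil gives a fibration whose monodromy is isotopic to a twist supported near the boundary of the fiber. So $\phi^kL$ is a shift of $L$, and there is one copy of $H_*(L)$ in each weight, as in the circular contactization.

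\begin{corointro}\label{coro chords}
Assume that $L$ is not a direct summand of a twisted complex coming from the directed category of $\mathbf{V}$. Then $CE(\Lambda)$ is acyclic, and $\Lambda$ has a Reeb chord for every contact form on $\partial X$.
\end{corointro}

\begin{rmksintro}
\begin{enumerate}
\item Without the term $c(x,k)$, the category $\mcR_\infty$ is the one obtained for the circular contactization in \cite[Theorem B]{Pe22} with $r=1$. With it, $\mcR_\infty$ is the cobar construction on the dual of Seidel's curved category $\mcA\oplus t\mcB[[t]]$.

\item Seidel \cite{Se08b,Se09} related modules over this curved category to a localization of $\mcA$, and conjectured that it computes the Floer theory of a Lefschetz fibration. Ganatra and Maydanskiy derived his formula for symplectic homology from the surgery formula, in the appendix of \cite{BEE12}. The description of $\mcW(X)$ as a localization of $\mcA$ goes back to unpublished work of Abouzaid and Seidel; see also \cite{Sy19,GPS24}. Thus the infinite model for vanishing cycles is not new. Our contribution is the finite model, and the treatment of arbitrary closed exact Lagrangians, including in the boundary of the total space. The relation between Legendrian links and acyclic twisted complexes is modeled on \cite{BC14}. For spheres, the vanishing in Corollary \ref{coro two} is of the kind found in \cite{MS10}.

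\item We fall short of a complete answer in the Boothby--Wang case. We do not treat Lagrangians of $H$ that fail to be exact in the page, and we do not identify the differential with the Fukaya category of the closed manifold $H$. See \cite{BKK26} for the Rabinowitz Floer homology of Legendrian lifts in that setting. Nor do we address the functoriality conjecture of \cite{Pe22}, which concerns the definition by punctured discs.
\end{enumerate}
\end{rmksintro}

\section{Algebra}\label{section algebra}

In this section we prove Theorem \ref{thm algebra}. An \emph{$N$-category} is a DG-category with objects $1,\dots,N$, and maps of $N$-categories are the identity on objects. Modules are contravariant functors to chain complexes. We write $D(R)$ for the derived category of $R$-modules and $\Perf R$ for the perfect modules.

Let $\mcS$ be a set of perfect modules over an $N$-category $R$. Denote by $R/\mcS$ the full subcategory on the representable modules in the DG quotient of $\Perf R$ by $\mcS$. We use the following standard properties of the map $R\to R/\mcS$ \cite{Dr04,Ne92}.
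\begin{itemize}
\item[(Q1)] Base change identifies $\Perf(R/\mcS)$ with the idempotent completion of the quotient. Its kernel on $\Perf R$ is the thick subcategory generated by $\mcS$.
\item[(Q2)] Restriction $D(R/\mcS)\to D(R)$ is fully faithful. Its image is
\[\mcS^\perp=\{M\mid \mathrm{RHom}(S,M)=0\text{ for all }S\in\mcS\}.\]
\end{itemize}

\subsection{The DG-categories $\mcR_s$}

Define the \emph{height} of $x^{(k)}$, for $x\in\mcB(L_i,L_j)$, to be $Nk+j-i$. It is a positive integer, and we extend it additively to words. Every nonconstant word in \eqref{eq differential} has the same height as $x^{(k)}$ and has at least two letters. So the sum is finite, it involves only generators of smaller height, and $d\leq2N-1$ when $k\leq1$.

\begin{defin}
For an $N$-category $R$, let $\mcW_R$ be the $A_\infty$-category $\mcW\otimes R^{op}$. Its objects are the pairs $(K,i)$, and
\[\mcW_R\big((K,i),(K',j)\big)=\mcW(K,K')\otimes R(j,i).\]
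The operations are $\mu^1(x\otimes r)=x\otimes\partial r$ and, for $d\geq2$,
\[\mu^d(x_1\otimes r_1,\dots,x_d\otimes r_d)=\mu^d(x_1,\dots,x_d)\otimes r_d\cdots r_1 .\]
We denote by $E(R)=\bigoplus_{i,j}\mcB(L_i,L_j)\otimes R(j,i)$ the endomorphism algebra of $\bigoplus_i(L_i,i)$.
\end{defin}

A map of graded categories $\rho:\mcR_s\to R$ is the same as a family of elements
\[\delta_k=\sum_x x\otimes\rho(x^{(k)})\in E(R)^{1-2k},\qquad 0\leq k\leq s,\]
where $\delta_0$ has components only for $i<j$. Let $t$ be a formal variable of degree $2$, and set
\[\delta=\sum_k t^k\delta_k,\qquad F(\delta)=t\cdot1+\sum_{d\geq1}\mu^d(\delta,\dots,\delta).\]
Each coefficient of $F(\delta)$ is a finite sum, because $\delta_0$ is strictly triangular. Formula \eqref{eq differential} says that $\rho$ commutes with $\partial$ if and only if $F(\delta)\equiv0$ modulo $t^{s+1}$. The $A_\infty$-relations and strict unitality give the Bianchi identity
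\begin{equation}\label{eq Bianchi}
\sum\mu(\delta,\dots,\delta,F(\delta),\delta,\dots,\delta)=0 .
\end{equation}

\begin{lemma}
Formula \eqref{eq differential} satisfies $\partial^2=0$.
\end{lemma}

\begin{proof}
Take for $R$ the graded category $\mcR_\infty$ with zero differential, and for $\rho$ the identity. Then $\partial$ acts on $E(R)$ as a derivation of all operations, and $\partial\delta=F(\delta)$. Hence $\partial^2\delta$ is the left hand side of \eqref{eq Bianchi}.
\end{proof}

\subsection{The universal twisted complex}

A map of $N$-categories $\mcR_0\to R$ determines a twisted complex
\[T_R=\Big(\bigoplus_i(L_i,i),\ \delta_0\Big)\in\Tw\mcW_R .\]
Its endomorphism complex is $E(R)$ with the differential
\[\nabla=\sum\mu(\delta_0,\dots,\delta_0,-,\delta_0,\dots,\delta_0).\]

\begin{lemma}\label{lemma acyclic}
Let $1\leq s\leq\infty$. For a map $\rho:\mcR_0\to R$, the following are equivalent:
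\begin{enumerate}
\item $T_R$ is a zero object of $H^0\Tw\mcW_R$;
\item $(E(R),\nabla)$ is acyclic;
\item $\hom(T_R,(K,j))$ is acyclic for all $K$ and $j$;
\item $\rho$ extends to $\mcR_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 implies item 3. Item 3 implies item 2, since $T_R$ is an iterated cone of objects $(L_j,j)$. Item 2 says in particular that the identity of $T_R$ is exact, which is item 1. The coefficient of $t$ in $F(\delta)$ is $1+\nabla\delta_1$, so item 4 implies item 1.

Assume item 2. Suppose that $\delta=\delta_0+\dots+t^{k-1}\delta_{k-1}$ satisfies $F(\delta)=t^ko_k+O(t^{k+1})$ for some $k\geq1$. The coefficient of $t^k$ in \eqref{eq Bianchi} gives $\nabla o_k=0$, so we can choose $\delta_k$ with $\nabla\delta_k=o_k$. Adding $t^k\delta_k$ to $\delta$ changes $F(\delta)$ by $t^k\nabla\delta_k+O(t^{k+1})$. Item 4 follows by induction.
\end{proof}

Let $D_j$ be the simple $\mcA$-module with value $\F$ at $L_j$, and set $M_K=\mcW(-,K)_{|\mcA}$. Since $\mcA$ is directed and finite-dimensional, the perfect $\mcA$-modules are those with finite-dimensional cohomology, and they are generated by the $D_j$.

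\begin{lemma}\label{lemma Koszul}
The full subcategory of $\Perf\mcA$ on $D_1,\dots,D_N$ is $\mcR_0$, so that $\Perf\mcA\simeq\Perf\mcR_0$. For every map $\mcR_0\to R$, the base change of $M_K$ to $R$ is the module $j\mapsto\hom(T_R,(K,j))$.
\end{lemma}

\begin{proof}
We use strictly unital modules and normalized morphisms. A morphism from $D_j$ to a module $M$ assigns an element of $M(L_{i_0})$ to each sequence of basis elements $y_a\in\mcB(L_{i_{a-1}},L_{i_a})$ with $i_0<\dots<i_d=j$. Thus
\[\hom(D_j,M)=\bigoplus_i\mcR_0(j,i)\otimes M(L_i),\]
where $y_d^{(0)}\cdots y_1^{(0)}\otimes v$ sends $(y_1,\dots,y_d)$ to $v$ and the other sequences to zero. In these terms the differential is
\[w\otimes v\longmapsto\partial w\otimes v+\sum_{r\geq0}\sum_{y_1,\dots,y_r} w\,y_r^{(0)}\cdots y_1^{(0)}\otimes\mu_M(y_1,\dots,y_r,v),\]
and composition is concatenation. Taking $M=D_i$ proves the first statement.

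For $M=M_K$, the formula describes a finite semi-free $\mcR_0$-module. Its derived base change is therefore obtained by replacing $\mcR_0(j,i)$ with $R(j,i)$. The result is $\hom(T_R,(K,j))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm algebra}}

The key point is that the generators of positive weight create no new morphisms between modules.

\begin{lemma}\label{lemma epi}
For $1\leq s\leq\infty$, the restriction functor $D(\mcR_s)\to D(\mcR_0)$ is fully faithful.
\end{lemma}

\begin{proof}
Write $R=\mcR_s$. It suffices to show that multiplication $R\otimes^{\mathbf{L}}_{\mcR_0}R\to R$ is a quasi-isomorphism.

For the right action of $\mcR_0$, the category $R$ has a basis consisting of the empty words and the words that end with a letter of positive weight. Order words first by height and then by decreasing length. The differential strictly lowers this order, so $R$ is semi-free over $\mcR_0$. Hence the tensor product need not be derived.

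As a graded category, $R$ is a free extension of $\mcR_0$. So the kernel $\Omega$ of $R\otimes_{\mcR_0}R\to R$ is the free $R$-bimodule on the elements
\[dx^{(k)}=x^{(k)}\otimes1+1\otimes x^{(k)},\qquad k\geq1,\]
and $\partial(dx^{(k)})$ is obtained by applying the derivation $d$ to \eqref{eq differential}. We have to show that $\Omega$ is acyclic. Filter it by $k$. The $k$-th quotient $\Omega_k$ is free on the $dx^{(k)}$, with
\[\partial(dx^{(k)})=\sum\big\langle\mu^p(y_1,\dots,y_p),x\big\rangle\; y_p^{(0)}\cdots y_{r+1}^{(0)}\;dy_r^{(k)}\;y_{r-1}^{(0)}\cdots y_1^{(0)} .\]

Let $Z$ be any DG-bimodule over $R$. The map $f\mapsto\sum_x x\otimes f(dx^{(k)})$ identifies the complex of bimodule maps $\Omega_k\to Z$, up to shift, with
\[\Big(\bigoplus_{i,j}\mcB(L_i,L_j)\otimes Z(j,i),\ \nabla\Big).\]
This complex is a direct summand of $(E(R\oplus Z),\nabla)$, where $R\oplus Z$ is the trivial square-zero extension. The map $\mcR_0\to R\oplus Z$ factors through $\mcR_s$, so the complex is acyclic by Lemma \ref{lemma acyclic}. Taking $Z=\Omega_k$, we find that the identity of $\Omega_k$ is null-homotopic. The filtration is increasing, exhaustive and bounded below, so $\Omega$ is acyclic.
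\end{proof}

\begin{proof}[Proof of Theorem \ref{thm algebra}]
Let $\mcS\subset\Perf\mcR_0$ correspond to the modules $M_K$, and set $Q=\mcR_0/\mcS$. By Lemma \ref{lemma Koszul}, $Q$ is the category that we want to compute. By Lemmas \ref{lemma acyclic} and \ref{lemma Koszul}, a map $\mcR_0\to R$ kills $\mcS$ if and only if it extends to $\mcR_s$. This has two consequences. First, $\mcR_0\to Q$ extends to a map $f:\mcR_\infty\to Q$. Second, $\mcR_0\to\mcR_s$ kills $\mcS$, so by adjunction every $\mcR_s$-module restricts to an object of $\mcS^\perp$.

Consider the restriction functors
\[D(Q)\longrightarrow D(\mcR_s)\longrightarrow\mcS^\perp\subset D(\mcR_0).\]
The second one is fully faithful by Lemma \ref{lemma epi}, and the composite is an equivalence by (Q2). Hence the first one is an equivalence, and the unit of its adjunction with base change is invertible. On representable modules this unit is $f:\mcR_s\to Q$. So $f$ restricts to a quasi-isomorphism on $\mcR_s$ for every $s\geq1$, which proves both statements.
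\end{proof}

\begin{rmk}
Taking $\mcW=\mcB$ shows that, up to quasi-equivalence, $\mcR_s$ depends only on the quasi-isomorphism class of $\mcB$ and on the order of its objects.
\end{rmk}

\section{Chekanov--Eliashberg categories}\label{section CE}

From now on we work in the $\infty$-category of $A_\infty$-categories up to Morita equivalence. Pushouts and quotients are taken there, and we do not distinguish between $\mcC$ and $\Perf\mcC$.

\subsection{Partially wrapped Fukaya categories}

Weinstein manifolds are of finite type and carry grading structures. A Weinstein hypersurface $F\subset\partial X$ determines a partially wrapped Fukaya category $\mcW(X,F)$, whose stop is the core of $F$. This category is invariant under deformations of the Liouville pair $(X,F)$. It receives the \emph{Orlov functor} $\mcW(F)\to\mcW(X,F)$. Morphisms from $K$ to $K'$ are computed by wrapping $K$ positively. A closed Legendrian $\Lambda$ with vanishing Maslov class stands for its ribbon $D^*\Lambda$, and the Orlov functor sends a cotangent fiber to a linking disc of $\Lambda$.

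We use the following results of \cite{GPS20,GPS24}.
\begin{itemize}
\item[(W1)] \emph{Stop removal.} $\mcW(X,G)$ is the quotient of $\mcW(X,F\sqcup G)$ by the image of $\mcW(F)$.
\item[(W2)] \emph{K\"unneth formula.} For a finite set $\Theta\subset\partial\C$, we have
\[\mcW(P\times\C,P\times\Theta)\simeq\mcW(P)\otimes\mcW(\C,\Theta).\]
The Orlov functor of the page $P\times\{\theta\}$ is the product with the arc linking $\theta$.
\item[(W3)] \emph{Gluing.} If $(X_1,F\sqcup G_1)$ and $(X_2,F\sqcup G_2)$ are glued along $F$, then $\mcW(X_1\#_FX_2,G_1\sqcup G_2)$ is the pushout of the two Orlov functors out of $\mcW(F)$.
\item[(W4)] \emph{Cofinality.} A positive isotopy of a Lagrangian is a cofinal wrapping if its boundary eventually leaves every compact subset of the complement of the stop.
\item[(W5)] \emph{Viterbo sector.} Let $L\subset P$ be closed and exact. Let $P_\pm\subset\partial(P\times\C)$ be the pages at $\pm\infty$, and let $\Lambda_+$ be the lift of $L$ near $P_+$. Then the Orlov functor $j:\mcW(T^*L)\to\mcW(P\times\C,P_-\sqcup\Lambda_+)$ is a Morita equivalence. See the construction of Viterbo restriction in \cite{GPS24,Sy19}.
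\end{itemize}

\subsection{Definition}

For a closed connected manifold $\Lambda$, let $\varepsilon:\mcW(T^*\Lambda)\to\Perf\F$ be the functor corepresented by the zero section. Under the equivalence $\mcW(T^*\Lambda)\simeq C_{-*}(\Omega\Lambda)$ of \cite{Ab11,Ab12}, it is the trivial local system. Since $\F=\mathbf{Z}/2\mathbf{Z}$, it is the only local system of rank one up to shift.

\begin{defin}
Let $\mathbf{\Lambda}=(\Lambda_1,\dots,\Lambda_N)$ be a Legendrian link in $\partial X$, and let $G$ be a Weinstein hypersurface disjoint from it. We denote by $\mcC(X,\mathbf{\Lambda};G)$ the pushout of
\[\mcW(X,\mathbf{\Lambda}\sqcup G)\longleftarrow\bigsqcup_i\mcW(T^*\Lambda_i)\xrightarrow{\ \varepsilon\ }\bigsqcup_i\Perf\F,\]
and by $D_i$ the image of the $i$-th copy of $\F$. We omit $G$ when it is empty. The \emph{Chekanov--Eliashberg category} $CE(\mathbf{\Lambda})$ is the full subcategory of $\mcC(X,\mathbf{\Lambda})$ on $D_1,\dots,D_N$.
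\end{defin}

The object $D_i$ is the image of a linking disc. Its grading is a choice, and our statements hold for a suitable one.

\begin{rmk}
By \cite{AE22}, which proves a conjecture of \cite{EL23}, the endomorphisms of the linking discs form the Chekanov--Eliashberg category with loop space coefficients, defined by punctured discs anchored in $X$. The pushout specializes these coefficients to $\F$. For spheres, the next lemma shows that $CE(\mathbf{\Lambda})$ is the category of cocores, as in the surgery formula \cite{BEE12}. We will not use these comparisons.
\end{rmk}

\begin{lemma}\label{lemma handles}
Let $X'$ be obtained from $X$ by attaching critical handles along some spherical components of $\mathbf{\Lambda}$, and let $\mathbf{\Lambda}'\subset\partial X'$ consist of the other components. Then $\mcC(X',\mathbf{\Lambda}')\simeq\mcC(X,\mathbf{\Lambda})$, compatibly with the objects $D_i$ of $\mathbf{\Lambda}'$.
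\end{lemma}

\begin{proof}
Attaching a handle amounts to gluing the sector $T^*D^{n+1}$ along $T^*S^n$. The category of this sector is $\Perf\F$, and its Orlov functor sends a fiber to the generator. That functor is therefore $\varepsilon$ up to shift, and the lemma follows from (W3).
\end{proof}

\subsection{Legendrians on a Weinstein hypersurface}

\begin{lemma}\label{lemma page}
Let $P\sqcup G\subset\partial X$ be a Weinstein hypersurface. Let $L\subset P$ be a closed, connected, graded exact Lagrangian, and let $\Lambda$ be its lift near $P$. Then $\mcC(X,\Lambda;G)$ is the pushout of
\[\mcW(X,P\sqcup G)\longleftarrow\mcW(P)\xrightarrow{\ \hom(L,-)\ }\Perf\F .\]
\end{lemma}

\begin{proof}
The pair $(X,\Lambda\sqcup G)$ is obtained by gluing $(P\times\C,P_-\sqcup\Lambda_+)$ to $(X,P\sqcup G)$ along $P_-$. Let $i$ be the Orlov functor of $P_-$. By (W3) and (W5), it suffices to show that $\varepsilon\circ j^{-1}\circ i$ is isomorphic to $\hom(L,-)$ up to shift.

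Add a compactly supported exact form to the Liouville form of $P$, so that it vanishes on $L$. Then $L$ is contained in the core of $P$, and $\Lambda_+=L\times\{+\infty\}$. Both $i(L)$ and the image under $j$ of the zero section are isotopic to $L\times\gamma$ in the complement of the stop, where $\gamma$ is the imaginary axis. Hence, up to shift,
\[\varepsilon(j^{-1}(iK))=\hom(iL,iK).\]
It remains to see that $i:\hom(L,K)\to\hom(iL,iK)$ is a quasi-isomorphism.

By (W2), this holds if the stop $P_-\sqcup\Lambda_+$ is replaced by the larger stop $P_-\sqcup P_+$. Rotate the two ends of $\gamma$ counterclockwise, so that they converge to $\pm\infty$. This is a positive isotopy of $L\times\gamma$. Its boundary avoids both stops, and converges to $L\times\{\pm\infty\}$, which is contained in both. By (W4), it is cofinal for both stops. So morphisms out of $L\times\gamma$ are the same in the two categories.
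\end{proof}

The same proof applies to several components at once.

\section{Legendrian lifts in a subcritical boundary}\label{section subcritical}

In this section we prove Theorem \ref{thm subcritical} and Corollary \ref{coro two}.

\subsection{Setting}

The boundary of $P\times\C$ contains $P\times S^1$ with the contact form $\lambda+d\theta$. Fix angles $\theta_0>\theta_1>\dots>\theta_N>\theta_0-2\pi$. Let $\Theta$ be the set of these angles, and let $P_i$ be the page at $\theta_i$. Write $\lambda_{|L_i}=df_i$. After applying the backward Liouville flow, we can assume that the $f_i$ are small. We set
\[\Lambda_i=\{(x,\theta_i-f_i(x))\mid x\in L_i\}.\]
Let $\mcW$ be a minimal, strictly unital model of $\mcW(P)$ in which the $L_i$ are distinct objects. Since $L_i$ is compact, $\mcW(L_i,K)$ is finite-dimensional for every $K$.

We first keep the page $P_0$ as an additional stop. Set
\[\mcC_0=\mcC(P\times\C,\mathbf{\Lambda};P_0),\]
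and let $g:\mcW\to\mcC_0$ be induced by the Orlov functor of $P_0$.

\subsection{Filtered objects}

For a category $\mcC$, let $\widehat{\mcC}$ be the $\infty$-category of \emph{covariant} linear functors from $\mcC$ to chain complexes. The functor $K\mapsto\mcC(K,-)$ identifies $(\Perf\mcC)^{op}$ with the compact objects of $\widehat{\mcC}$. Passing to $\widehat{\mcC}$ turns pushouts into pullbacks along restriction functors. We set
\[\mcD=\widehat{\mcW},\qquad Y_i=\mcW(L_i,-)\in\mcD .\]

\begin{lemma}\label{lemma filtered}
$\widehat{\mcC_0}$ is the category of the following data:
\begin{enumerate}
\item a sequence $0=\Phi_0\to\Phi_1\to\dots\to\Phi_N$ in $\mcD$,
\item chain complexes $U_1,\dots,U_N$,
\item equivalences $\mathrm{Cone}(\Phi_{i-1}\to\Phi_i)\simeq U_i\otimes Y_i$.
\end{enumerate}
Evaluation at $D_i$ gives $U_i$, and restriction along $g$ gives $\tot(\Phi,U):=\Phi_N$.
\end{lemma}

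\begin{proof}
Let $\eta_i$ be the arc that separates $\theta_1,\dots,\theta_i$ from the other points of $\Theta$. The category $\mcW(\C,\Theta)$ is that of the quiver $\eta_1\to\dots\to\eta_N$. For suitable gradings, and with $\eta_0=0$, the arc linking $\theta_i$ is $\mathrm{Cone}(\eta_{i-1}\to\eta_i)$ for $i\geq1$. The arc linking $\theta_0$ is $\eta_N$.

By (W2), a functor on $\mcW(P\times\C,P\times\Theta)$ is therefore a sequence as in item 1. Its restriction to $P_i$ is the $i$-th cone for $i\geq1$, and is $\Phi_N$ for $i=0$. By Lemma \ref{lemma page}, $\mcC_0$ is the pushout of this category along the functors $\mcW(L_i,-):\mcW\to\Perf\F$. Restriction along the $i$-th of these sends a complex $U$ to $U\otimes Y_i$.
\end{proof}

Let $S_i\in\widehat{\mcC_0}$ be the object with $\Phi_j=0$ for $j<i$ and $\Phi_i=\dots=\Phi_N=Y_i$, with $U_i=\F$ and the other $U_j$ equal to zero.

\begin{lemma}\label{lemma generators}
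The objects $S_i$ are compact. Every object $(\Phi,U)$ is an iterated extension of $U_1\otimes S_1,\dots,U_N\otimes S_N$.
\end{lemma}

\begin{proof}
A map from the sequence underlying $S_i$ to a sequence $\Phi$ is the same as a map $Y_i\to\Phi_i$. Morphisms in a pullback of categories are homotopy fiber products, so
\begin{equation}\label{eq hom}
\hom\big(S_i,(\Phi,U)\big)=\hom_\mcD(Y_i,\Phi_i)\times_{\hom_\mcD(Y_i,U_i\otimes Y_i)}U_i .
\end{equation}
Colimits in $\widehat{\mcC_0}$ are computed termwise and $Y_i$ is compact. Hence $S_i$ is compact.

Suppose that $U_j=0$ for $j<i$. Then $\Phi_i=U_i\otimes Y_i$, and \eqref{eq hom} equals $U_i$. The cone of the evaluation map $U_i\otimes S_i\to(\Phi,U)$ has $U_j=0$ for $j\leq i$, and the same $U_j$ for $j>i$. An object in which all $U_j$ vanish is zero, so the second claim follows by induction.
\end{proof}

\begin{prop}\label{prop directed}
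There is an equivalence $\mcC_0\simeq\Perf\mcA$ which sends $D_j$ to the simple module at $L_j$, and $g(K)$ to $M_K=\mcW(-,K)_{|\mcA}$. On compact objects, $\tot$ is the opposite of the functor $\Tw\mcA\to\Tw\mcW$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma generators}, $S_i=\mcC_0(T_i,-)$ for objects $T_i$ that split-generate $\mcC_0$. Let $\mcA'$ be the full subcategory on these objects. Formula \eqref{eq hom} gives
\[\mcC_0(T_j,T_i)=\hom(S_i,S_j)=
\begin{cases}
\hom_\mcD(Y_i,Y_j)=\mcW(L_j,L_i)&\text{if }j<i,\\
\F&\text{if }j=i,\\
0&\text{if }j>i.
\end{cases}\]
Since $\tot(S_i)=Y_i$, the functor $\tot$ induces a functor $\mcA'\to\mcW$ sending $T_i$ to $L_i$. It realizes the identification above for $j<i$. Replace $\mcA'$ by a minimal, strictly unital model, which is directed, and replace the functor by a homotopic strictly unital one \cite[Chapter 3]{LH03}. The functor then takes values in $\mcA$, and $\mcA'\to\mcA$ is a quasi-isomorphism.

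The resulting equivalence $\mcC_0\simeq\Perf\mcA$ sends an object $Z$ to the module $L_i\mapsto S_i(Z)$. For $Z=g(K)$ we get $\tot(S_i)(K)=\mcW(L_i,K)$, functorially in $L_i\in\mcA$. This is $M_K$. For $Z=D_j$ we get a module with cohomology $\F$ at $L_j$ and zero elsewhere. Since $\mcA$ is directed, its minimal model is the simple module.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm subcritical}]
Quotients commute with pushouts. So, by (W1), $\mcC=\mcC(P\times\C,\mathbf{\Lambda})$ is the quotient of $\mcC_0$ by the image of $g$. By Proposition \ref{prop directed}, it is the quotient of $\Perf\mcA$ by the modules $M_K$, and the $D_j$ are the images of the simple modules. Theorem \ref{thm algebra} now gives $CE(\mathbf{\Lambda})\simeq\mcR_s(\mathbf{L})$ for every $s\geq1$. The simple modules generate, so we also have
\begin{equation}\label{eq Morita}
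\mcC\simeq\Perf\mcR_s(\mathbf{L}).
\end{equation}

The representations of $CE(\mathbf{\Lambda})$ thus form the category $\widehat{\mcC}=\ker(\tot)\subset\widehat{\mcC_0}$. By Lemma \ref{lemma generators}, the objects of $\widehat{\mcC_0}$ in which all $U_i$ have finite-dimensional cohomology form $(\Tw\mcA)^{op}$. By Proposition \ref{prop directed}, such an object lies in $\ker(\tot)$ exactly when its image in $\Tw\mcB$ is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro two}]
Here $\mcR_0$ is the free category, with zero differential, on arrows $2\to1$ dual to a basis of $HF^*(L_1,L_2)$. For a map $\mcR_0\to R$, the twisted complex $T_R$ is a cone of $\delta_0$. So it vanishes if and only if the class
\[[\delta_0]\in HF^*(L_1,L_2)\otimes H^*R(2,1)\]
is invertible in $H^*\mcW_R=H^*\mcW\otimes H^*R^{op}$. Recall that $HF^*(L_i,L_i)=H^*(L_i)$, which is $\F$ in degree zero.

Take $R=\mcR_1$, and suppose that one of its objects, say the first, is nonzero in cohomology. Multiply $[\delta_0]$ by its inverse and read off the coefficient of $e_1$. We find homogeneous elements $x\in HF^*(L_1,L_2)$ and $y\in HF^*(L_2,L_1)$ with $xy=e_1$. Then $yx$ is a nonzero element of $H^0(L_2)$, so it equals $e_2$. Thus $L_2$ is isomorphic to a shift of $L_1$.

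Conversely, suppose that such an isomorphism $x$ exists. Regrade $L_2$ so that $|x|=1$. Take as basis of $HF^*(L_1,L_2)$ the products $ax$, where $a$ runs over a homogeneous basis of $H^*(L_1)$, and set $u=x^{(0)}$. Modulo the nilpotent ideal generated by $H^{>0}(L_1)$, the class $[\delta_0]$ equals $x\otimes[u]$. Hence $T_R$ vanishes if and only if $u$ is invertible in $H^0R$. Apply this to $R=\mcR_0/\mcS$ and to $R=\mcR_0/\{\mathrm{Cone}(u)\}$. By (Q1), $\mcS$ and $\mathrm{Cone}(u)$ generate the same thick subcategory.

It follows that $CE(\mathbf{\Lambda})$ is the localization of the free category $\mcR_0$ at the generating arrow $u$. This is quasi-equivalent to the free algebra on the other arrows, whose degrees are $-|a|$. That algebra is the tensor algebra on $\widetilde H_{-*}(L_1)$, which is $H_{-*}(\Omega\Sigma L_1)$ by the Bott--Samelson theorem. A DG-algebra with free homology is formal, which concludes the proof.
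\end{proof}

\section{Lefschetz fibrations}\label{section Lefschetz}

The total space $X$ is obtained from $P\times\C$ by attaching handles along the lifts of $V_1,\dots,V_m$. In this section we set $N=m+1$ and $\mathbf{L}=(V_1,\dots,V_m,L)$.

\subsection{The finite models}

\begin{proof}[Proof of Theorem \ref{thm Lefschetz}, items 1 and 2]
Apply Lemma \ref{lemma handles} to the lifts of $\mathbf{V}$. Together with \eqref{eq Morita}, it gives $\mcW(X)\simeq\Perf\mcR_1(\mathbf{V})$. The count of generators follows from $\dim HF^*(V_i,V_i)=2$ and from Poincar\'e duality. For item 2, apply Lemma \ref{lemma handles} and Theorem \ref{thm subcritical} to the lifts of $\mathbf{L}$.
\end{proof}

\begin{rmk}
The open-closed map of a Weinstein manifold is an isomorphism \cite{Ga13,CDGG17}. So the symplectic cohomology of $X$ is, up to shift, the Hochschild homology of $\mcR_1(\mathbf{V})$.
\end{rmk}

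\subsection{Elimination of the vanishing cycles}

\begin{proof}[Proof of Theorem \ref{thm Lefschetz}, item 3]
By item 2 and Theorem \ref{thm algebra}, $CE(\Lambda)$ is the endomorphism algebra of $N$ in $\mcR_\infty(\mathbf{L})$. Call a nonempty word from $N$ to $N$ \emph{primitive} if it does not pass through $N$ in between. Every word from $N$ to $N$ factors uniquely into primitive words, and each of these has weight at least $1$. So the algebra is the tensor algebra on $\bigoplus_{k\geq1}\Pi_k$, where $\Pi_k$ is the finite-dimensional span of the primitive words of weight $k$.

On $\Pi_k$, write $\partial=\partial_0+\partial'$, where $\partial_0$ is the component in $\Pi_k$. A term of $\partial'$ either has weight less than $k$, or has weight $k$ and at least two primitive factors. In both cases it involves only the $\Pi_l$ with $l<k$. In particular $\partial_0^2=0$.

We now identify $(\Pi_k,\partial_0)$. Let $W_1,\dots,W_{km}$ be the list $V_1,\dots,V_m$ repeated $k$ times. Read a primitive word from right to left. Place each intermediate object in the copy of the list whose number is the weight accumulated so far. Letters of weight zero increase the index, so the resulting positions are strictly increasing. This identifies $\Pi_k$ with the dual of
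\[C_k=\bigoplus_{r\geq0}\ \bigoplus_{a_1<\dots<a_r}\mcB(L,W_{a_1})\otimes\mcB(W_{a_1},W_{a_2})\otimes\dots\otimes\mcB(W_{a_r},L)[r],\]
where the term $r=0$ is $\mcB(L,L)$. An element of degree $p$ is dual to a word of degree $1-2k-p$. By \eqref{eq differential}, $\partial_0$ is dual to the bar differential, which applies $\mu$ to a block of consecutive factors.

On the other hand, the algebraic twist of a module $M$ along $W$ is
\[T_WM=\mathrm{Cone}\big(\mcB(-,W)\otimes M(W)\to M\big).\]
Iterating this formula shows that $C_k$ is the value at $L$ of $T_{W_1}\cdots T_{W_{km}}\mcB(-,L)$. Dehn twists act on closed exact Lagrangians as algebraic twists \cite[Corollary 17.17]{Se08a}. Therefore $H^*(C_k)=HF^*(L,\phi^kL)$.

Finally, choose splittings $\Pi_k=H_k\oplus G_k\oplus\partial_0G_k$, where $\partial_0$ vanishes on $H_k$ and is injective on $G_k$. By induction on $k$, the spaces $H_k$, $G_k$ and $\partial G_k$ freely generate the algebra. The quotient by the DG-ideal generated by all $G_k$ and $\partial G_k$ is semi-free on the $H_k$, and the differential of $H_k$ involves only smaller weights.

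Filter the algebra and its quotient first by weight and then by decreasing number of factors. A word has at most as many factors as its weight, so these filtrations are indexed by the natural numbers. On the associated graded algebras, the projection is
\[T\Big(\bigoplus_k\Pi_k,\partial_0\Big)\longrightarrow T\Big(\bigoplus_kH_k,0\Big),\]
which is a quasi-isomorphism by the K\"unneth formula. Hence the projection itself is a quasi-isomorphism.
\end{proof}

\subsection{Reeb chords}

\begin{proof}[Proof of Corollary \ref{coro chords}]
Suppose that $CE(\Lambda)$ is not acyclic. The functor corepresented by $D_N$ on $\mcC(X,\Lambda)\simeq\mcC(P\times\C,\mathbf{\Lambda})$ is then an object $(\Phi,U)$ of $\widehat{\mcC_0}$ with $\Phi_N=0$ and $U_N\neq0$. Hence $U_N\otimes Y_N\simeq\Phi_m[1]$, and a shift of $Y_N$ is a retract of $\Phi_m$.

Let $S$ be obtained from $(\Phi,U)$ by replacing $\Phi_N$ with $\Phi_m$ and $U_N$ with $0$. Then $\Phi_m=\tot(S)$. By Lemma \ref{lemma generators}, $S$ is a filtered colimit of twisted complexes on $S_1,\dots,S_m$. The functor $\tot$ preserves colimits and $Y_N$ is compact. So $Y_N$ is a retract of $\tot(S')$ for one such twisted complex $S'$. By Proposition \ref{prop directed}, $L$ is then a summand of a twisted complex coming from the directed category of $\mathbf{V}$. This contradicts the assumption, so $CE(\Lambda)$ is acyclic.

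Suppose now that $\Lambda$ has no Reeb chord for some contact form. Then the Orlov functor $\mcW(T^*\Lambda)\to\mcW(X,\Lambda)$ is fully faithful; see \cite[Appendix B]{HSW26}. The left Kan extension of $\varepsilon$ along it therefore restricts back to $\varepsilon$. It defines a functor on $\mcC(X,\Lambda)$ with value $\F$ on $D_N$. This is impossible, because $D_N$ is a zero object.
\end{proof}

\end{document}
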